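\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\PPal}{\mathrm{PP}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
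\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{$\mathbb{A}^1$-Euler Characteristic of Symmetric Squares and Cubes
  via \'Etale Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Br\"oring determined the compactly supported $\A^1$-Euler characteristics of
  $\Sym^2X$ and $\Sym^3X$, for $X$ smooth and projective or of characteristic
  zero, and matched them with the power structure of Pajwani-P\'al. We give a
  short proof that needs neither Hodge cohomology nor a resolution of the
  symmetric powers. It rests on the identity $\tr(ab)=\tr(ba)$, applied to
  transfers along finite \'etale covers of configuration spaces. The proof
  also covers $\Sym^3X$ in characteristic three.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $k$ be a field of characteristic different from two. Motivic homotopy
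theory attaches to each $k$-variety $X$ a virtual quadratic form
$\chi_c(X)\in\GW(k)$, its compactly supported $\A^1$-Euler characteristic.
Hoyois \cite{Hoy} studied this invariant for smooth, proper schemes. It was
extended to a ring homomorphism $K_0(\Var_k)\to\GW(k)$ by Arcila-Maya, Bethea,
Opie, Wickelgren, and Zakharevich \cite{ABOWZ} and by Levine, Pepin Lehalleur,
and Srinivas \cite{LPS}.

In topology, Macdonald's formula \cite{Mac} expresses the Euler characteristic
of $\Sym^nX=X^n/S_n$ through that of $X$. Pajwani-P\'al \cite{PP} proposed an
analogue for $\chi_c$, and Br\"oring \cite{Bro} established it for $n=2,3$.
This paper gives a simpler proof of Br\"oring's theorem.

\subsection*{The Symmetric Square and the Symmetric Cube}
\addcontentsline{toc}{subsection}{The Symmetric Square and the Symmetric Cube}

Write $\lambda^n$ for the exterior powers on $\GW(k)$, and define an additive
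map $\theta\colon\GW(k)\to\GW(k)$ by
\[
  \theta(x)=x+\qf{2}(\rank x-x).
\]

\begin{theorem*}[see Theorem \ref{thm:square}]
  Let $X$ be a $k$-variety with $\chi_c(X)=q$. If $X$ is smooth and
  projective, or if $k$ has characteristic zero, then
  \[
    \chi_c(\Sym^2X)=\lambda^2q+\theta(q).
  \]
\end{theorem*}

\begin{theorem*}[see Theorem \ref{thm:cube}]
  Every $k$-variety $X$ with $\chi_c(X)=q$ satisfies
  \[
    \chi_c(\Sym^3X)-\lambda^3q=q\cdot\bigl(\chi_c(\Sym^2X)-\lambda^2q\bigr).
  \]
\end{theorem*}

We remove the diagonals, so that only finite \'etale covers $Y\to B$ remain.
Such a cover has a pullback map and a transfer map, and their two composites
have the same trace. One composite is multiplication by the trace form of the
cover. For a Galois cover, the other is the sum of the deck transformations.

For the square, the trace form is $\qf2+\qf{2\delta}$, where the discriminant
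$\delta$ varies over $B$. We want the contribution of the constant summand.
Twisting the cover by $\sqrt s$, for an indeterminate $s$, multiplies the other
summand by $\qf s$, and a residue at $s=0$ removes it. For the cube, a linear
relation between the trace forms of a cubic algebra and of its Galois closure
gives Newton's identity, which reduces the problem to the square.

\subsection*{Application: The Power Structure of Pajwani-P\'al}
\addcontentsline{toc}{subsection}{Application: The Power Structure of
  Pajwani-P\'al}

Let $a_\ast^\PPal$ be the power structure on $\GW(k)$ from \cite{PP}, recalled
in Section~\ref{sec:comparison}.

\begin{theorem*}[see Theorem \ref{thm:main}]
  Let $X$ be a $k$-variety. If $X$ is smooth and projective, or if $k$ has
  characteristic zero, then
  \[
    \chi_c(\Sym^nX)=a_n^\PPal(\chi_c(X))\qquad\text{for } n=2,3.
  \]
\end{theorem*}

This contains \cite[Theorems 8.3, 8.6 and 8.9]{Bro}, where characteristic three
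is excluded for $n=3$. Corollary~\ref{cor:explicit} recovers the explicit
formulae of \cite[Theorems 6.3 and 7.11]{Bro}. The separate results of
\cite{Bro} on toric varieties are not discussed here.

\subsection*{Related Work}
\addcontentsline{toc}{subsection}{Related Work}

Br\"oring \cite{Bro} blows up $X^n$ until its quotient by $S_n$ is smooth and
applies the motivic Gau\ss-Bonnet theorem. This calls for an equivariant Euler
characteristic built from Hodge cohomology, together with projective bundle,
blow-up, and quotient formulae for it. For $n=3$ it also calls for a study of
the fixed loci in three successive blow-ups. We use none of these steps.
Besides the six operations and the formal properties of traces, our inputs are
the trace formulae of Hoyois \cite{Hoy} and the norm functor of Bachmann-Hoyois
\cite{BH} for one quadratic field extension. They are stated in
Sections~\ref{sec:traces} and~\ref{sec:covers}.

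The formula of Pajwani-P\'al is known for all $n$ in dimension zero \cite{PP},
for \'etale linear varieties by Pajwani-Rohrbach-Viergever \cite{PRV}, for
curves by Br\"oring-Viergever \cite{BV}, and for torsion-free $\GW(k)$ by
Bejleri-McKean \cite{BM}. P\'al \cite{Pal} recently proved it for all $n$ over
fields containing $\overline{\mathbb Q}$, using intersection cohomology. Over
those fields $\qf2=1$, so $\theta$ is just the rank. These results do not
contain Br\"oring's theorem.

Several ideas below are borrowed. Twisting by a generic torsor and taking
residues is Serre's method for studying Witt invariants \cite{GMS}. The
integral in Definition~\ref{def:integral} is the compactly supported version of
that in \cite{Hoy}. The compatibility of $\chi_c$ with Weil restriction and
Rost's norm appears in Pajwani-P\'al \cite[Section~4]{PPYZ}. The double coset
formula for transfers is classical, as is the use of traces of permutations to
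study symmetric powers \cite{Mac}. The passage from smooth, projective
varieties to all varieties in characteristic zero is the same as in \cite{Bro}.

\subsection*{Notation and Conventions}
\addcontentsline{toc}{subsection}{Notation and Conventions}

The exponential characteristic of $k$ is $e$, an odd number, and $K$ denotes an
extension field of $k$. A variety is a quasi-projective scheme over a field.
Quasi-projectivity costs nothing: the symmetric powers of a more general
variety are defined in the Grothendieck ring by replacing it with the disjoint
union of quasi-projective strata.

We put $H=\qf1+\qf{-1}$ and $\W(K)=\GW(K)/\mathbb ZH$, and we use the following
facts from \cite{Lam}. An element of $\GW(K)$ is determined by its rank and its
class in $\W(K)$. One has $2\qf2=2$ and $xH=(\rank x)H$. The group $\GW(K)$ has
no odd torsion, so it embeds in $\GW(K)[1/e]$. A field extension of odd degree
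induces an injection on $\GW$.

The exterior powers form a homomorphism $\lambda_T=\sum_n\lambda^nT^n$ from
$\GW(k)$ to the multiplicative group $1+T\GW(k)[[T]]$, with
$\lambda_T\qf\alpha=1+\qf\alpha T$. In particular,
$\lambda^2(x+y)=\lambda^2x+xy+\lambda^2y$.

\section{Traces and the \texorpdfstring{$\A^1$}{A1}-Euler Characteristic}
\label{sec:traces}

We work in the stable motivic homotopy categories $\SH(-)[1/e]$, with unit
objects $1_Y$. For a variety $p\colon Y\to\Spec K$, put $M(Y)=p_!1_Y$. This
object is compact, and hence dualisable by Riou's theorem, see
\cite[Theorem~3.2.1]{EK}. By Morel's theorem, traces of its endomorphisms lie
in $\End(1_K)=\GW(K)[1/e]$. By definition $\chi_c(Y)=\tr(\id_{M(Y)})$, and this
trace lies in $\GW(K)$ \cite[Section~5.1]{LPS}. Universal homeomorphisms of
varieties induce isomorphisms on $M$ by \cite[Theorem~2.1.1]{EK}, so they
preserve $\chi_c$.

\begin{definition}\label{def:integral}
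  For a $K$-automorphism $g$ of $Y$ and for $u\in\End(1_Y)$, put
  \[
    \Lambda(g,Y)=\tr\bigl(g^\ast\colon M(Y)\to M(Y)\bigr),\qquad
    \int_Yu=\tr\bigl(p_!u\colon M(Y)\to M(Y)\bigr).
  \]
  The \emph{value} of $u$ at a point $y\in Y$, closed or not, is its pullback
  to the residue field, an element of $\GW(\kappa(y))[1/e]$.
\end{definition}

If $Y$ is smooth and projective, then $M(Y)$ is dual to
$\Sigma^\infty_+Y=p_\sharp1_Y$. The maps $g^\ast$ and $p_!u$ are then the
transposes of $\Sigma^\infty_+g$ and $p_\sharp u$, so our traces agree with
those of \cite{Hoy}.

\begin{rem}\label{rem:formal}
  We use three formal properties. See \cite{PS} for background on traces.
  \begin{enumerate}
  \item Traces are $\GW(K)$-linear, commute with extension of $K$, and satisfy
    $\tr(ab)=\tr(ba)$. In particular, conjugate automorphisms have the same
    trace, and $\int_Yc=c\,\chi_c(Y)$ for $c\in\GW(K)$.
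  \item For a dualisable object $E$ of any symmetric monoidal category, an
    $n$-cycle $\sigma$ acts on $E^{\otimes n}$ with trace $\tr(\id_E)$. The
    K\"unneth isomorphism $M(Y^n)\simeq M(Y)^{\otimes n}$ therefore gives
    \begin{equation}\label{eq:cycle}
      \Lambda(\sigma,Y^n)=\chi_c(Y).
    \end{equation}
  \item Traces are additive for endomorphisms of cofibre sequences
    \cite{May,GPS}. Let $Z\subset Y$ be closed with complement $U$. The
    localisation sequence $M(U)\to M(Y)\to M(Z)$ is functorial, at the level
    of $\infty$-categories, in $u$ and in automorphisms $g$ preserving $Z$.
    Hence
    \[
      \int_Yu=\int_Uu+\int_Zu,\qquad \Lambda(g,Y)=\Lambda(g,U)+\Lambda(g,Z).
    \]
  \end{enumerate}
\end{rem}

\begin{lemma}\label{lem:pointwise}
  If $u,v\in\End(1_Y)$ have the same value at every point of $Y$, then
  $\int_Yu=\int_Yv$.

  \begin{proof}
    By additivity we may assume that $Y$ is reduced and non-empty. For a
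    generic point $\eta$, the scheme $\Spec\kappa(\eta)$ is then the limit of
    the affine open neighbourhoods of $\eta$. By continuity of $\SH$
    \cite[Proposition~C.12]{Hoy}, $u$ and $v$ agree on one such neighbourhood
    $U$. Their integrals over $Y\setminus U$ agree by Noetherian induction, and
    additivity finishes the proof.
  \end{proof}
\end{lemma}

The next two theorems are needed only for the symmetric square.

\begin{theorem}[{Hoyois \cite[Theorem~1.3]{Hoy}}]\label{thm:lefschetz}
  Let $g$ be an automorphism of a smooth, projective $K$-variety $Y$. Suppose
  that the fixed scheme $Y^g$ is smooth and that $\phi=\id-dg$ is invertible on
  its conormal bundle. Then $\Lambda(g,Y)=\int_{Y^g}\qf\phi$, where
  $\qf\phi\in\End(1_{Y^g})$ has value $\qf{\det\phi_y}$ at each point $y$.
\end{theorem}

\begin{theorem}[{Bachmann-Hoyois \cite[Sections~3, 4 and 10]{BH}}]
  \label{thm:norm}
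  Let $L/K$ be a quadratic field extension. There is a symmetric monoidal
  functor $\SH(L)\to\SH(K)$ that sends $\Sigma^\infty_+Y$, for $Y$ smooth and
  projective, to $\Sigma^\infty_+$ of the Weil restriction $R_{L/K}Y$. On
  endomorphisms of the unit it induces Rost's norm $N\colon\GW(L)\to\GW(K)$,
  which satisfies
  \[
    N\qf\alpha=\qf{\alpha\bar\alpha},\qquad
    N(x+y)=N(x)+N(y)+\Tr_{L/K}(x\bar y).
  \]
  Here the bar is Galois conjugation, and $\Tr_{L/K}$ composes a form with the
  field trace.
\end{theorem}

Symmetric monoidal functors preserve traces, so
$\chi_c(R_{L/K}Y)=N(\chi_c(Y))$ for such $Y$.

\section{Finite \'Etale Covers and Configuration Spaces}
\label{sec:covers}

Let $f\colon Y\to B$ be a finite \'etale morphism of $K$-varieties. Then
$f_!=f_\ast$ is both right and left adjoint to $f^\ast$, which gives a unit and
a counit
\[
  1_B\longrightarrow f_!1_Y\longrightarrow 1_B.
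\]
We denote their composite by $[Y/B]\in\End(1_B)$. Its formation commutes with
base change. Over a field, it is the class of the trace form of the \'etale
algebra, by Hoyois \cite[Theorem~1.9 and Section~5]{Hoy}. Thus the value of
$[Y/B]$ at a point of $B$ is the trace form of the fibre.

Pushing the unit and counit forward to $\Spec K$ gives maps
\[
  \res_f\colon M(B)\to M(Y),\qquad \cores_f\colon M(Y)\to M(B).
\]
Base change gives $\res_f\cores_f=\cores_{p_1}\res_{p_2}$, where
$p_1,p_2\colon Y\times_BY\to Y$ are the projections. Consequently,
\begin{equation}\label{eq:key}
  \int_B[Y/B]=\tr(\cores_f\res_f)=\tr(\res_f\cores_f)
  =\tr(\cores_{p_1}\res_{p_2}).
\end{equation}

\begin{lemma}\label{lem:torsor}
  If $f\colon Y\to B$ is a torsor under a finite group $G$, then
  \[
    \res_f\cores_f=\sum_{g\in G}g^\ast
    \qquad\text{and}\qquad
    \int_B[Y/B]=\sum_{g\in G}\Lambda(g,Y).
  \]

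  \begin{proof}
    The scheme $Y\times_BY$ is the disjoint union of the graphs of the elements
    $g\in G$, and the graph of $g$ contributes $g^\ast$ to
    $\cores_{p_1}\res_{p_2}$. Now use \eqref{eq:key}.
  \end{proof}
\end{lemma}

From now on, $X$ is a $k$-variety, $q=\chi_c(X)$, and $r=\rank q$. Let
$F_n\subset X^n$ be the open subscheme of tuples of distinct points, and let
$B_n=F_n/S_n$, an open subscheme of $\Sym^nX$. Then $F_n\to B_n$ is an
$S_n$-torsor. The morphisms
\[
  X\to\Sym^2X,\quad x\mapsto 2x,\qquad\text{and}\qquad
  X^2\to\Sym^3X,\quad (x,y)\mapsto 2x+y,
\]
are finite and injective on geometric points. They are therefore universal
homeomorphisms onto their images, the complements of $B_2$ and $B_3$. Hence
\begin{equation}\label{eq:strata}
  \chi_c(\Sym^2X)=\chi_c(B_2)+q,\qquad \chi_c(\Sym^3X)=\chi_c(B_3)+q^2.
\end{equation}

\section{Computation for the Symmetric Square}
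\label{sec:square}

Let $K=k(s)$ be a rational function field and let $L=K(\sqrt s)$. The Weil
restriction $R=R_{L/K}(X_L)$ is the quotient of $X^2\times_k\Spec L$ by the
involution that swaps the factors of $X^2$ and conjugates $L$. The swap $\tau$
of $X^2$ induces an involution of $R$, again written $\tau$, whose fixed scheme
is the diagonal $X_K$. We use the same symbol for an element of $\GW(k)$ and
its image over a larger field.

\begin{lemma}\label{lem:twist}
  Let $X$ be connected, smooth, and projective of dimension $d$. Then
  $\qf{2^d}q=q$ in $\GW(k)$, and in $\GW(K)$ we have
  \[
    \Lambda(\tau,R)=q,\qquad \chi_c(R)=r+(\qf2+\qf{2s})\lambda^2q.
  \]

  \begin{proof}
    On both $X^2$ and $R$, the involution $\tau$ acts by $-1$ on the conormal
    bundle of the diagonal, which has rank $d$. By
    Theorem~\ref{thm:lefschetz}, its trace is $\qf{2^d}q$ in both cases. On
    $X^2$ this trace is also $q$, by \eqref{eq:cycle}. This proves the first
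    two assertions.

    By Theorem~\ref{thm:norm}, we have $\chi_c(R)=N(q)$. For $x,y\in\GW(k)$,
    we have $\Tr_{L/K}(x\bar y)=(\qf2+\qf{2s})xy$. Therefore
    $x\mapsto N(x)-(\qf2+\qf{2s})\lambda^2x$ is additive on $\GW(k)$. It sends
    each $\qf\alpha$ to $\qf{\alpha^2}=1$, so it is the rank.
  \end{proof}
\end{lemma}

\begin{theorem}\label{thm:square}
  If $X$ is smooth and projective, or if $k$ has characteristic zero, then
  $\chi_c(\Sym^2X)=\lambda^2q+\theta(q)$.

  \begin{proof}
    If $Z\subset X$ is closed with complement $U$, then $\Sym^2X$ is
    stratified by $\Sym^2U$, $U\times Z$, and $\Sym^2Z$. The difference
    $\chi_c(\Sym^2X)-\lambda^2q-\theta(q)$ thus defines an additive map on
    $K_0(\Var_k)$. In characteristic zero, smooth, projective varieties
    generate this group \cite[Theorem~3.1]{Bit}. In either case, we may
    therefore assume that $X$ is connected, smooth, and projective.

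    Put $b=\chi_c(B_2)$ and $B=(B_2)_K$. Consider the two $S_2$-torsors
    \[
      F=(F_2)_K=X_K^2\setminus X_K\qquad\text{and}\qquad F'=R\setminus X_K
    \]
    over $B$. By \eqref{eq:cycle}, Lemma~\ref{lem:twist}, and additivity,
    $\tau$ has trace $q-q=0$ on each of them. Lemma~\ref{lem:torsor} now gives
    \begin{align}
      \int_B[F/B]&=\chi_c(F)=q^2-q,\label{eq:untwisted}\\
      \int_B[F'/B]&=\chi_c(F')=r-q+(\qf2+\qf{2s})\lambda^2q.\label{eq:twisted}
    \end{align}

    Take a point of $B$ with residue field $\kappa$, and write the fibre of $F$
    as $\Spec\kappa[z]/(z^2-\delta)$ with $\delta\in\kappa^\times$. Since $F'$
    is the twist of $F$ by $L/K$, its fibre is
    $\Spec\kappa[z]/(z^2-s\delta)$. The two trace forms are $\qf2+\qf{2\delta}$
    and $\qf2+\qf{2s\delta}$. Hence
    \[
      [F'/B]-\qf2\qquad\text{and}\qquad\qf s\bigl([F/B]-\qf2\bigr)
    \]
    have the same values. Their integrals agree by Lemma~\ref{lem:pointwise}.
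    Inserting \eqref{eq:untwisted} and \eqref{eq:twisted}, we obtain in
    $\GW(K)$
    \begin{equation}\label{eq:residue}
      r-q+\qf2(\lambda^2q-b)=\qf s\bigl(q^2-q-\qf2(\lambda^2q+b)\bigr).
    \end{equation}
    Let $x=r-q+\qf2(\lambda^2q-b)\in\GW(k)$. The first residue homomorphism
    $\W(k(s))\to\W(k)$ at $s=0$ sends $\qf\alpha$ to $\qf\alpha$ and
    $\qf{s\alpha}$ to $0$ for $\alpha\in k^\times$ \cite[Chapter~VI]{Lam}.
    Applied to \eqref{eq:residue}, it shows that $x$ vanishes in $\W(k)$.

    It remains to find the rank of $x$. Every value of $H\cdot[F/B]$ is $2H$,
    so Lemma~\ref{lem:pointwise} and \eqref{eq:untwisted} give $H(q^2-q)=2Hb$.
    Thus $\rank b=\binom r2=\rank\lambda^2q$, and $x$ has rank zero. We
    conclude that $x=0$, that is,
    \[
      b=\lambda^2q+\qf2(r-q).
    \]
    The theorem follows from \eqref{eq:strata}.
  \end{proof}
\end{theorem}

\section{Computation for the Symmetric Cube}
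\label{sec:cube}

In this section, $X$ is an arbitrary $k$-variety. Define
\[
  \sigma(x_1,x_2,x_3)=(x_2,x_3,x_1),\qquad \tau(x_1,x_2,x_3)=(x_1,x_3,x_2),
\]
and let $\pi\colon F_3\to C$ be the quotient by $\tau$. The variety $C$
parametrises sets of three points with one point marked. It is finite \'etale
of degree three over $B_3$.

\begin{lemma}\label{lem:cubic}
  We have $3\chi_c(B_3)=3\chi_c(C)-\chi_c(F_3)+\Lambda(\sigma,F_3)$.

  \begin{proof}
    We claim that $3[C/B_3]$ and $3+[F_3/B_3]$ have the same value at each
    point of $B_3$. This can be checked over an extension $\kappa$ of odd
    degree of the residue field. After an extension of degree one or three, the
    fibre of $C$ is $\Spec\kappa\sqcup Q$ with $Q$ of degree two. The fibre of
    $F_3$ is the scheme of orderings of the fibre of $C$. It consists of three
    copies of $Q$, one for each position of the point $\Spec\kappa$. This
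    proves the claim, and Lemma~\ref{lem:pointwise} gives
    \begin{equation}\label{eq:cubic}
      3\int_{B_3}[C/B_3]=3\chi_c(B_3)+\int_{B_3}[F_3/B_3].
    \end{equation}
    By Lemma~\ref{lem:torsor},
    \[
      \int_{B_3}[F_3/B_3]=\chi_c(F_3)+2\Lambda(\sigma,F_3)+3\Lambda(\tau,F_3).
    \]
    Marking two distinct points of a three-point set amounts to ordering it.
    Thus $C\times_{B_3}C$ is the disjoint union of the diagonal and a copy of
    $F_3$, embedded by $(\pi,\pi\sigma)$. By \eqref{eq:key} and
    Lemma~\ref{lem:torsor} for $\pi$,
    \begin{align*}
      \int_{B_3}[C/B_3]
      &=\chi_c(C)+\tr(\cores_\pi\sigma^\ast\res_\pi)\\
      &=\chi_c(C)+\tr\bigl(\sigma^\ast(\id+\tau^\ast)\bigr)\\
      &=\chi_c(C)+\Lambda(\sigma,F_3)+\Lambda(\tau,F_3),
    \end{align*}
    since $\tau\sigma$ is conjugate to $\tau$. Substitute both integrals into
    \eqref{eq:cubic}. The terms $\Lambda(\tau,F_3)$ cancel, and the lemma
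    follows.
  \end{proof}
\end{lemma}

\begin{theorem}\label{thm:cube}
  For every $k$-variety $X$, we have
  \[
    \chi_c(\Sym^3X)-\lambda^3q=q\cdot\bigl(\chi_c(\Sym^2X)-\lambda^2q\bigr).
  \]

  \begin{proof}
    Stratify $X^3$ by $F_3$, the small diagonal $X$, and the locus $D$ where
    exactly two coordinates agree. The latter is a disjoint union of three
    copies of $F_2$, which $\sigma$ permutes cyclically. The matrix of
    $\sigma^\ast$ on $M(D)=M(F_2)^{\oplus3}$ has zero diagonal, so
    $\Lambda(\sigma,D)=0$. Additivity and \eqref{eq:cycle} give
    \[
      \Lambda(\sigma,F_3)=q-q=0,\qquad \chi_c(F_3)=q^3-3\chi_c(F_2)-q.
    \]
    Moreover, $C$ is open in $X\times B_2$, and its complement is the copy of
    $F_2$ where the point belongs to the pair. Hence
    $\chi_c(C)=q\chi_c(B_2)-\chi_c(F_2)$. Lemma~\ref{lem:cubic} now reads
    $3\chi_c(B_3)=3q\chi_c(B_2)-q^3+q$. By \eqref{eq:strata}, this is Newton's
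    identity
    \[
      3\chi_c(\Sym^3X)=3q\,\chi_c(\Sym^2X)-q^3+q.
    \]
    On the other hand, the sum formulae for $\lambda^2$ and $\lambda^3$ show
    that the map $x\mapsto x^3-3x\lambda^2x+3\lambda^3x$ is additive. It fixes
    each $\qf\alpha$, so it is the identity, and
    \[
      3\lambda^3q=3q\,\lambda^2q-q^3+q.
    \]
    Subtract the two equations and cancel the factor $3$, which is allowed
    because $\GW(k)$ has no odd torsion.
  \end{proof}
\end{theorem}

\section{The Power Structure and the Explicit Formulae}
\label{sec:comparison}

The power structure of Pajwani-P\'al \cite{PP} is the homomorphism
$x\mapsto\sum_na_n^\PPal(x)T^n$ from $\GW(k)$ to $1+T\GW(k)[[T]]$ determined by
\[
  a_n^\PPal(\qf\alpha)=\qf{\alpha^n}+\binom n2t_\alpha,\qquad
  t_\alpha=(\qf2-1)(1-\qf\alpha).
\]

\begin{theorem}\label{thm:main}
  If $X$ is smooth and projective, or if $k$ has characteristic zero, then
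  \begin{align*}
    \chi_c(\Sym^2X)&=\lambda^2q+\theta(q)=a_2^\PPal(q),\\
    \chi_c(\Sym^3X)&=\lambda^3q+q\,\theta(q)=a_3^\PPal(q).
  \end{align*}

  \begin{proof}
    The equalities on the left follow from Theorems~\ref{thm:square}
    and~\ref{thm:cube}. Those on the right follow from the congruence
    \[
      \sum_na_n^\PPal(x)T^n\equiv\bigl(1+\theta(x)T^2\bigr)\lambda_T(x)
      \pmod{T^4}.
    \]
    Both sides turn sums into products modulo $T^4$, so it suffices to check
    this for $x=\qf\alpha$. There we have $\theta(\qf\alpha)=1+t_\alpha$, and
    $\qf\alpha t_\alpha=-t_\alpha=3t_\alpha$ because $2t_\alpha=0$.
  \end{proof}
\end{theorem}

Finally, we rewrite the result in the form given in \cite{Bro}.

\begin{corollary}\label{cor:explicit}
  Let $X$ be connected, smooth, and projective. Write $q=\beta-lH$ with
  $\beta=\sum_{i=1}^m\qf{\alpha_i}$ and $l\ge0$. Then
  \begin{align*}
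    \chi_c(\Sym^2X)&=m\qf2+\sum_{i<j}\qf{\alpha_i\alpha_j}+l\qf{-1}
      +(l^2-(m+1)l)H\\
    &\quad+(\qf{-2}-\qf{-1})q,
  \end{align*}
  and the last summand vanishes if $\dim X$ is odd. If $k$ does not have
  characteristic three, then
  \begin{align*}
    \chi_c(\Sym^3X)&=\qf6\Bigl((1+(m-1)\qf3)\beta
      +\sum_{h<i<j}\qf{6\alpha_h\alpha_i\alpha_j}+l\qf{-6}\beta+cH\Bigr)\\
    &\quad+(1-\qf6)q+(1-\qf2)(q-1)q,
  \end{align*}
  where $c=ml(l-1)-l\binom{m+1}2-\frac12\binom{2l}3$.

  \begin{proof}
    The vanishing in odd dimension follows from $\qf{2^d}q=q$ in
    Lemma~\ref{lem:twist}. For the two formulae, we compare ranks and Witt
    classes with Theorem~\ref{thm:main}.

    The right-hand sides have ranks
    \[
      \tbinom{m+1}2-2lm+\tbinom{2l}2\qquad\text{and}\qquad
      \tbinom{m+2}3-2l\tbinom{m+1}2+m\tbinom{2l}2-\tbinom{2l}3.
    \]
    These are the coefficients of $T^2$ and $T^3$ in
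    $(1-T)^{-m}(1-T)^{2l}=(1-T)^{-r}$. They therefore equal $\binom r2+r$ and
    $\binom r3+r^2$, as required.

    In $\W(k)$ we have $q=\beta$, and the right-hand sides reduce to
    $\lambda^2\beta+w$ and $\lambda^3\beta+w\beta$, where
    \[
      w=m\qf2-l+(1-\qf2)\beta=l+\theta(q).
    \]
    The image of $\lambda_T(H)$ in $\W(k)[[T]]$ is $1-T^2$. Hence
    $\lambda^2q=\lambda^2\beta+l$ and $\lambda^3q=\lambda^3\beta+l\beta$ in
    $\W(k)$, and the Witt classes agree as well.
  \end{proof}
\end{corollary}

\end{document}
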